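\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[A Calabi flow with bounded scalar curvature]{A Calabi flow with bounded scalar curvature on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

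\begin{document}

\begin{abstract}
The Calabi flow can become singular in finite time. We prove that it
has global solutions on every compact K\"ahler manifold once its speed
is changed where the scalar curvature passes a threshold, which may be
arbitrarily large. The solutions consist of nondegenerate
$C^{1,\alpha}$ K\"ahler metrics with uniformly bounded scalar
curvature, and they are smooth on an open set of full measure. If the
modified $K$-energy is proper, they solve the original equation
smoothly after a finite time and converge exponentially to an extremal
metric. As the thresholds tend suitably to infinity, they converge to
the weak Calabi flow. The proof uses a viscous form of the equation,
which satisfies a maximum principle for the scalar curvature and has a
unique smooth solution for all time. On toric manifolds both flows
detect relative $K$-semistability and uniform relative $K$-stability.
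\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Calabi [Ca] proposed to find extremal metrics by means of the flow
$\partial_t\phi=R(\omega_\phi)-\overline R$. The expectations of Chen
and Donaldson for this flow can be summarized as follows (cf. [D2],
[CC], [BDL1]).

\begin{conj}
The Calabi flow exists for all time. Modulo automorphisms, it converges
to an extremal metric if the K\"ahler class contains one. Otherwise it
diverges and exhibits the failure of stability.
\end{conj}

The static side of this picture is well understood. Zhou and Zhu [ZZ2]
showed that an extremal toric manifold is relatively $K$-stable for
toric degenerations, and they deduced the properness of the modified
$K$-energy on toric surfaces under a positivity assumption. Properness
is now known to be necessary on every compact K\"ahler manifold
([BDL2], [AJL]), and Chen and Cheng [CC] proved that it is sufficient
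for the existence of a metric of constant scalar curvature.

For the flow, long time existence holds on curves [Cr] and, by recent
work of Chen, Li, Wang and Zheng [CLWZ], on surfaces. It is false in
general. A finite time singularity on $\mathbb{CP}^{10}$ was constructed
in [OA], and examples on $\mathbb{CP}^7$ due to Kitamura are reported
in [CLWZ]. In arbitrary dimension the available substitute is the weak
flow of Streets [St] and Berman--Darvas--Lu [BDL1]. It is a curve of
finite energy currents, and it converges in the distance $d_1$ when a
metric of constant scalar curvature exists. The finer results on the
limit in [Sz] and [LWZ] assume that smooth solutions exist. For the
pseudo-Calabi flow, a different and nonlocal equation, long time
existence on toric manifolds was proved in [TZ].

In this paper we show that Calabi's method can be carried out in every
dimension, within K\"ahler metrics, after changing the equation only at
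points of large scalar curvature. We solve
$$\partial_t\phi=f(R(\omega_\phi)-\overline R),$$
where $f(s)=s$ on an arbitrarily long interval, and $f$ tends to
$\pm\infty$ at the ends of a slightly longer one. We prove the
assertions of Conjecture 0.1 for this equation, in the forms stated
below. Together with the counterexamples, this shows that
the obstruction to Calabi's method lies in the linear dependence of the
speed on very large curvature.

The main new ingredient is a pointwise maximum principle for the scalar
curvature, which appears when the bounded function $f^{-1}$ is combined
with a viscosity given by the Lichnerowicz operator. It allows us to use
the compactness theorem of Chen and Cheng at all times. The two
modifications are analogous to the Ladyzhenskaya and Voigt
modifications of the Navier--Stokes equations. We do not decide whether
the unmodified flow stays smooth in dimensions $3$ to $6$, a question
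raised in [CLWZ].

\section{Statement of main theorems}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension
$n$, and let $T$ be a compact torus of Hamiltonian holomorphic
isometries. The torus may be trivial. Let $\cH$ be the space of smooth
$T$-invariant functions with $\omega_\phi=\omega+\ddb\phi>0$, and put
$\nu_\phi=\omega_\phi^n/\int_M\omega^n$. Let $\theta_\phi$ be the
$L^2$-projection of $R(\omega_\phi)-\overline R$ to the Killing
potentials of $T$. It is the normalized potential of the extremal vector
field $X$, which is independent of $\phi$ ([FM]). Thus
$\theta_\phi=\theta_0+X(\phi)$, and the range of $\theta_\phi$ is fixed.
We write
$$S(\phi)=R(\omega_\phi)-\overline R-\theta_\phi .$$
The modified $K$-energy is defined by $\mu(0)=0$ and
$d\mu(v)=-\int S(\phi)v\,\nu_\phi$, and the (modified) Calabi flow is
$\partial_t\phi=S(\phi)$. For trivial $T$ these are the usual $K$-energy
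and Calabi flow, with no symmetry assumed. For maximal $T$, the equation
$S=0$ is solvable exactly when $[\omega]$ contains an extremal metric
([Ca]).

\begin{defi}
Let $K_-,K_+>0$. A speed law with thresholds $K_\pm$ is a smooth bounded
function $\beta:\R\to\R$ such that $0<\beta'\le1$, $\beta(s)=s$ on
$[-K_-,K_+]$, and
$$\int_0^s r\beta'(r)\,dr\longrightarrow+\infty\quad\text{as }s\to\pm\infty .$$
\end{defi}

For example, one may take $\beta'(s)$ to be a small multiple of $s^{-2}$
for large $|s|$. The open interval $J=\beta(\R)$ can be made an
arbitrarily small neighborhood of $[-K_-,K_+]$. We put
$$K=\min\{K_-,K_+\},\quad f=\beta^{-1},\quad \Psi(s)=\int_0^sf,\quad
\cC(\phi)=\int_M\Psi(S(\phi))\,\nu_\phi ,$$
with $\Psi=+\infty$ outside $J$. Then $\Psi(s)\ge s^2/2$, with equality
on $[-K_-,K_+]$, and $\Psi\to+\infty$ at $\partial J$. So $2\cC$ is the
modified Calabi energy when $S$ lies between the thresholds.

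Throughout the paper $\phi_0\in\cH$ is arbitrary, and $\beta$ is any
speed law with
\begin{equation}\label{kappa}
K>\kappa:=\sup_M|S(\phi_0)| .
\end{equation}
Let $\cD v=\bar\partial\nabla^{1,0}v$, and let
$\cL_\phi=\operatorname{Re}\cD^*\cD$ be the Lichnerowicz operator of
$\omega_\phi$. For $0\le\eps\le1$ we consider
\begin{equation}\label{flow}
\eps\,\cL_\phi(\partial_t\phi)+\beta(\partial_t\phi)=S(\phi),\qquad
\phi(0)=\phi_0 .
\end{equation}

\begin{theo}\label{viscous}
For each $\eps>0$, equation \eqref{flow} has a unique smooth solution
$\phi^\eps:[0,\infty)\to\cH$. The functionals $\mu$ and $\cC$ are
nonincreasing along it, and $S(\phi^\eps)$ takes its values in $J$.
\end{theo}

When $\eps=0$, \eqref{flow} is the parabolic equation
$\partial_t\phi=f(S)$. It is the Calabi flow at every point where
$-K_-\le S\le K_+$.

\begin{theo}\label{parabolic}
Along a sequence $\eps\to0$, the $\phi^\eps$ converge in
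$C([0,\tau];C^{3,\alpha})$, for all $\tau<\infty$ and $\alpha<1$. Every
such limit $\phi$ has the following properties.
\begin{enumerate}
\item On each $[0,\tau]$ the metrics $\omega_\phi$ are uniformly
equivalent to $\omega$, $\phi$ is bounded in $W^{4,p}$ for all
$p<\infty$, and $\partial_t\phi\in L^2(0,\tau;W^{2,2})$.
\item Almost everywhere, $S(\phi)\in J$ and $\partial_t\phi=f(S(\phi))$.
The function $\mu(\phi(t))$ is nonincreasing.
\item For every $t$, the set where $S\notin[-K_-,K_+]$ has
$\nu_{\phi(t)}$-measure at most $K^{-2}\int S(\phi_0)^2\nu_{\phi_0}$.
\item $\phi$ is smooth on an open subset of full measure in
$M\times(0,\infty)$.
\end{enumerate}
\end{theo}

By a solution with $\eps=0$ we always mean such a limit. We do not claim
that it is unique or smooth everywhere. Any compact segment of a smooth
Calabi flow solves $\partial_t\phi=f(S)$ when $K$ is large, so the theorem
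continues that segment for all time.

To describe the behaviour at infinity we use Tian's notion of properness
[Ti2], in the form of [ZZ2]. Let $\Gamma$ be the identity component of
the centralizer of $T$ in $\operatorname{Aut}(M)$. For $\sigma\in\Gamma$
let $\phi_\sigma$ be a potential of $\sigma^*\omega_\phi$, and let
$I(\phi)=\int\phi\,(\nu_0-\nu_\phi)$.

\begin{defi}
The functional $\mu$ is proper if
$\mu(\phi)\ge\inf_{\sigma\in\Gamma}p(I(\phi_\sigma))$ on $\cH$, for some
continuous function $p$ with $p(s)\to+\infty$ as $s\to+\infty$.
\end{defi}

We denote by $d_p$ the path distance defined by the norms of
$L^p(\nu_\phi)$ ([Ch], [Da]).

\begin{theo}\label{limit}
Let $\phi$ be a solution of \eqref{flow}, $0\le\eps\le1$.
\begin{enumerate}
\item For every $\psi\in\cH$ there is a constant $C_\psi$ such that
$\cC(\phi(t))\le\cC(\psi)+C_\psi/t$.
\item If $S=0$ has no solution in $\cH$, then
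$d_1(\phi_0,\phi(t))\to\infty$.
\item If $\mu$ is proper, then $\phi(t)$ is smooth for large $t$ and
converges exponentially, in every $C^k$, to a solution of $S=0$. If
moreover $\eps=0$, then $\partial_t\phi=S(\phi)$ on all of $M$ for large $t$.
\end{enumerate}
\end{theo}

If $T$ is trivial or maximal, the existence of a solution of $S=0$
implies that $\mu$ is proper, by [BDL2] and [AJL] respectively. In these
cases (2) and (3) form a dichotomy.

The next theorem relates our solutions to the weak Calabi flow.

\begin{theo}\label{weak}
Let $T$ be trivial, and let $\gamma(t)$ be the weak Calabi flow starting
at $\phi_0$. There is a function $N$, depending only on $(M,\omega)$,
with the following property. Let $\beta_j$ be speed laws with
$K_+^j\to\infty$ and $K_-^j\ge N(\sup\beta_j)$, and let $\phi_j$ be
corresponding solutions with $\eps=0$. Then
$d_2(\phi_j(t),\gamma(t))\to0$ for every $t\ge0$.
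\end{theo}

Finally let $M$ be toric, with torus $T$ and moment polytope $P$. As in
[D1] and [ZZ2], put
$$L(u)=\int_{\partial P}u\,d\sigma-\int_P(\overline R+\theta)u\,dx .$$
A convex function is called normalized if it attains the minimum $0$ at
a fixed interior point of $P$.

\begin{theo}\label{toric}
Let $\phi$ be a solution of \eqref{flow}, $0\le\eps\le1$, on a toric
manifold.
\begin{enumerate}
\item $\int S(\phi(t))^2\nu_{\phi(t)}\to0$ if and only if $L(u)\ge0$
for all rational piecewise linear convex functions $u$.
\item $\phi(t)$ converges smoothly to an extremal metric if and only if
there is $\lambda>0$ such that $L(u)\ge\lambda\int_{\partial P}u\,d\sigma$
for all normalized convex $u\in C^0(\overline P)\cap C^\infty(P)$.
\end{enumerate}
\end{theo}

\section{Proof of Theorem \ref{viscous}}

We write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and
$\langle\nabla u,\nabla v\rangle=\operatorname{Re}g^{j\bar k}u_jv_{\bar k}$
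for the metric $\omega_\phi$, and normalize the divergence by
$\dv\nabla=\Delta$. Unmarked integrals over $M$ and the norms
$\|\cdot\|_p$ refer to $\nu_\phi$. H\"older norms and Sobolev norms,
including those of $H^k=W^{k,2}$, refer to $\omega$. We have
\begin{equation}\label{lich}
\cL v=\Delta^2v+\dv(\Ric\nabla v),\qquad
\int u\,\cL v=\int\langle\cD u,\cD v\rangle .
\end{equation}
Along any path in $\cH$ with velocity $w=\partial_t\phi$, the standard
variation formulas are
\begin{equation}\label{var}
\partial_t\nu_\phi=\Delta w\,\nu_\phi,\qquad
\partial_tS=-\cL w+\langle\nabla w,\nabla S\rangle .
\end{equation}

We call a set of potentials \emph{controlled} if the metrics
$\omega_\phi$ are uniformly equivalent to $\omega$ and $\phi-\sup\phi$ is
bounded in $W^{4,p}$ for each $p<\infty$. Let
$\Ent(\phi)=\int\log(\omega_\phi^n/\omega^n)\,\nu_\phi$. We use three
known facts.

\smallskip
(A) \emph{A subset of $\cH$ on which $\sup|R(\omega_\phi)|$ and $\Ent$
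are bounded is controlled.} This is the compactness theorem of Chen and
Cheng ([CC], Part II, Theorem 1.6 and Section 3).

\smallskip
(B) $|\mu-\Ent|\le C(1+I)$ \emph{and}
$I(\phi)+|\sup\phi|\le C(1+d_1(0,\phi))$. The first inequality follows
from the Chen--Tian formula for the $K$-energy and the boundedness of
$\theta_\phi$. For the second see [Da, Theorem 5.5].

\smallskip
(C) \emph{Let $v$ be the initial velocity of the weak geodesic from
$\psi$ to $\phi$, parametrized by $[0,1]$. Then
$\inf(\phi-\psi)\le v\le\sup(\phi-\psi)$,
$d_p(\psi,\phi)=\|v\|_{L^p(\nu_\psi)}$, and}
\begin{equation}\label{convex}
\mu(\psi)-\mu(\phi)\le\int_MS(\psi)\,v\,\nu_\psi .
\end{equation}
See [Ch], [Da] and [BB]. The term of $\mu$ involving $\theta$ is affine
along invariant geodesics, so \eqref{convex} follows from the inequality
of [BB] for the usual $K$-energy.

\begin{lem}\label{linear}
For $\phi$ in a controlled set and $w$ real, the following estimates hold
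with uniform constants.
\begin{enumerate}
\item $\|w\|_{H^2}\le C(\|\cD w\|_2+\|w\|_1)$.
\item If $w$ is $T$-invariant, there is a $T$-invariant complex function
$h$ with $\cD h=0$ and $\|w-h\|_2\le C\|\cD w\|_2$.
\item $\|w\|_{W^{3,p}}\le C_p(\|\cL w\|_\infty+\|w\|_{H^2})$ for
$p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=\nabla^{1,0}w$. The operator $\bar\partial$ on vector fields does
not depend on $\phi$, and
$\|Z\|_{H^1}\le C(\|\bar\partial Z\|_2+\|Z\|_2)$. The metrics are bounded
in $C^1$, so (1) follows by interpolation.

For (2), choose a $T$-invariant holomorphic field $Z_0$ with
$\|Z-Z_0\|_2\le C\|\cD w\|_2$. For a $(1,0)$-field $Y$ let $a(Y)$ be the
$\omega$-harmonic part of $\iota_Y\omega_\phi$. We have $a(Z)=0$, hence
$|a(Z_0)|\le C\|\cD w\|_2$. On the finite dimensional space of
holomorphic fields, $a$ is independent of $\phi$. After changing $Z_0$ by
$O(\|\cD w\|_2)$ we may therefore assume that $a(Z_0)=0$. Then
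$Z_0=\nabla^{1,0}h$ with $h$ invariant, and (2) follows from the
Poincar\'e inequality for $\bar\partial(w-h)$.

For (3), write $\Delta(\Delta w)=\cL w-\dv(\Ric\nabla w)$. The metrics are
bounded in $C^{1,\alpha}$ and $\Ric$ is bounded in every $L^p$. So a bound
for $\nabla w$ in $L^s$ gives bounds for $\Delta w$ in $W^{1,s'}$ and for
$w$ in $W^{3,s'}$, whenever $1<s'<s$. We start with $s=2$ and iterate,
using the Sobolev inequality.
\end{proof}

In the rest of this section $\eps>0$. For a solution of \eqref{flow} we
write $w=\partial_t\phi$ and $b=\beta(w)$. Then $\cL w=(S-b)/\eps$, and
\eqref{var} becomes an equation of first order,
\begin{equation}\label{transport}
\partial_tS-\langle\nabla w,\nabla S\rangle=\frac{b-S}{\eps}.
\end{equation}
Let $\Phi_t$ be the flow of the vector field
$-\langle\nabla w,\nabla\cdot\rangle$. We obtain
\begin{equation}\label{max}
S(t)\circ\Phi_t=e^{-t/\eps}S(\phi_0)
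+\frac1\eps\int_0^te^{-(t-s)/\eps}\,b(s)\circ\Phi_s\,ds .
\end{equation}
The right side is an average of $S(\phi_0)$ and of values of $\beta$.
Hence $S$ stays in $J$, and in a compact subset of $J$ on each bounded time
interval. This is the maximum principle mentioned in the introduction.

\begin{lem}\label{boot}
Suppose that on a time interval $[0,\tau)$ a solution is controlled and
bounded, and that $\|w\|_{H^2}$ is bounded. If $\tau=\infty$, suppose also
that $\|w\|_2$ decays exponentially. Then $\phi$ and $w$ are bounded in
every $C^k$.
\end{lem}

\begin{proof}
We show by induction on $k\ge3$ that $\phi$ is bounded in $C^{k,\alpha}$
and $w$ in $C^{k-1,\alpha}$. For $k=3$ this follows from
Lemma \ref{linear}(3), because $\cL w=(S-b)/\eps$ is bounded.

Assume it for $k$. The $C^{k-2}$-norm of the field generating $\Phi_t$
is integrable in time; if $\tau=\infty$, this follows by interpolation
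with $\|w\|_2$. So $\Phi_t$ and $\Phi_t^{-1}$ are bounded in $C^{k-2}$,
and by \eqref{max} so is $S$. The Schauder estimates for
\begin{equation}\label{system}
\omega_\phi^n=e^F\omega^n,\qquad
\Delta F=-R(\omega_\phi)+\tr_{\omega_\phi}\Ric(\omega)
\end{equation}
bound $\phi$ in $C^{k+1,\alpha}$. Then $\Ric$ is bounded in
$C^{k-3,\alpha}$, and the equation
$\Delta^2w=(S-b)/\eps-\dv(\Ric\nabla w)$ bounds $w$ in $C^{k,\alpha}$.
\end{proof}

\begin{lem}\label{short}
If $\phi_0\in\cH$ and $S(\phi_0)$ has values in $J$, then \eqref{flow} has
a unique smooth solution for a short time.
\end{lem}

\begin{proof}
All functions in this proof are $T$-invariant. Put
$\chi(s)=\int_0^s\beta$. At $\phi_0$, the functional
$$w\longmapsto\int\Big(\frac\eps2|\cD w|^2+\chi(w)-Sw\Big)$$
is strictly convex. It is coercive on $H^2$, since
$\chi(w)-Sw\ge c|w|-C$. Its minimizer is the unique solution of
$\eps\cL w+\beta(w)=S$, and it is smooth. The linearization
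$\eps\cL+\beta'(w)$ is positive. By the implicit function theorem, the
solution is a smooth function $W(\phi)\in C^{4,\alpha}$ of $\phi$ in a
small closed ball $U\subset C^{5,\alpha}$ about $\phi_0$.

The map $W$ loses one derivative, which we recover from \eqref{transport}.
Let $A_\phi=-\cL+\langle\nabla S,\nabla\cdot\rangle$ be the derivative of
$S$. Fix a large constant $a$ and shrink $U$, so that $A_\phi-a$ is
invertible on $U$. Then $\phi\mapsto S(\phi)-a\phi$ is a local
diffeomorphism from $C^{5,\alpha}$ to $C^{1,\alpha}$. Given
$\psi\in C([0,\tau];U)$, put $w=W(\psi)$ and solve the linear equation
$$\partial_tH-\langle\nabla w,\nabla H\rangle_\psi=\frac{\beta(w)-H}\eps,
\qquad H(0)=S(\phi_0).$$
Its coefficients are bounded in $C^3$, and hence so is $H$. It follows
that $\|H(t)-S(\phi_0)\|_{C^2}\le C\tau$, and that for two paths
$$\|H_1(t)-H_2(t)\|_{C^2}\le C\tau\sup_s\|\psi_1(s)-\psi_2(s)\|_{C^{5,\alpha}}.$$
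Define $\phi(t)$ by
$$S(\phi)-a\phi=H-a\Big(\phi_0+\int_0^tw\,ds\Big).$$
For small $\tau$, the map $\psi\mapsto\phi$ is a contraction of
$C([0,\tau];U)$.

Its fixed point is $C^1$ in $t$. Put $z=\phi-\phi_0-\int_0^tw\,ds$, so that
$S-H=az$. We differentiate this identity and use
$A_\phi w=(b-S)/\eps+\langle\nabla S,\nabla w\rangle$. The result is
$$(A_\phi-a)\,\partial_tz=\frac a\eps z-a\langle\nabla w,\nabla z\rangle .$$
Thus $\|\partial_tz\|_{C^{4,\alpha}}\le C\|z\|_{C^{4,\alpha}}$, and $z=0$.
So the fixed point solves \eqref{flow}. It is smooth by the induction in
Lemma \ref{boot}. Conversely, every smooth solution is a fixed point for
a short time, by \eqref{transport}. This proves uniqueness.
\end{proof}

We turn to estimates which do not depend on $\eps$. Put
$$D=\int(f(S)-f(b))(S-b).$$
Since $f'\ge1$, we have $D\ge\|S-b\|_2^2$. From $f(b)=w$, \eqref{var} and
\eqref{transport} we get
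\begin{align}
\frac{d\mu}{dt}&=-\int Sw=-\int bw-\eps\|\cD w\|_2^2,\label{dmu}\\
\frac{d\cC}{dt}&=-\frac1\eps\int f(S)(S-b)=-\|\cD w\|_2^2-\frac D\eps .\label{dC}
\end{align}

\begin{prop}\label{apriori}
Let $k=\min\{K,\kappa+1\}$ and $\ell(t)=\int_0^t\|w\|_1\,ds$. Then
\begin{equation}\label{length}
\ell(t)\le\frac{k^2t}{k-\kappa},\qquad
\int_0^t\!\!\int bw\le\mu(\phi_0)-\mu(\phi(t))
\le\kappa\,d_1(\phi_0,\phi(t))\le\kappa\,\ell(t).
\end{equation}
For $t\le\tau<\infty$, as long as the solution exists, it is controlled and
bounded, and
\begin{equation}\label{H2}
\|w\|_{H^2}\le C(1+\|\cD w\|_2).
\end{equation}
These bounds are uniform in $\eps$.
\end{prop}

\begin{proof}
The second chain of inequalities follows from \eqref{dmu} and (C). Since
$bw\ge k|w|-k^2$, it gives $k\ell-k^2t\le\kappa\ell$. This proves the
first inequality, by \eqref{kappa}. Now (B) bounds $\sup\phi$ and
$\Ent(\phi)$. As $S\in J$, the solution is controlled by (A).

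For \eqref{H2} we have to estimate $\|w\|_1$. Let $\Lambda(s)=\sup J$ for
$s\ge0$ and $\Lambda(s)=\inf J$ for $s<0$. By \eqref{dmu},
$\int Sw\ge\int bw$. So for each $\delta>0$,
$$\int(\Lambda(w)-S)\,w\le\int(\Lambda(w)-\beta(w))\,w
\le\frac\delta2\|w\|_1+C_\delta .$$
The first integrand is nonnegative. It is at least $\delta|w|$ outside
$M_\delta=\{\operatorname{dist}(S,\partial J)<\delta\}$. Hence
$$\|w\|_1\le 2\,\nu_\phi(M_\delta)^{1/2}\|w\|_2+2C_\delta/\delta .$$
Since $\cC(\phi)\le\cC(\phi_0)$ and $\Psi\to\infty$ at $\partial J$, the
measure of $M_\delta$ tends to zero with $\delta$, uniformly. Taking
$\delta$ small and using Lemma \ref{linear}(1), we obtain \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{viscous}]
Suppose that the maximal time $\tau$ is finite. By \eqref{dmu} and
\eqref{H2},
$$\eps\|\cD w\|_2^2\le\int Sw\le C(1+\|\cD w\|_2).$$
So $\|w\|_{H^2}$ is bounded on $[0,\tau)$. By Lemma \ref{boot}, $\phi(t)$
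has a smooth limit $\phi(\tau)\in\cH$. By \eqref{max}, $S(\phi(\tau))$ has
values in $J$. Lemma \ref{short} extends the solution, a contradiction.
The other assertions are \eqref{max}, \eqref{dmu} and \eqref{dC}.
\end{proof}

\section{Proof of Theorem \ref{parabolic}}

Fix $\tau<\infty$. By Proposition \ref{apriori} and \eqref{dC}, the
$\phi^\eps$ are uniformly controlled and bounded on $[0,\tau]$, and
\begin{equation}\label{unif}
\int_0^\tau\|w^\eps\|_{H^2}^2\,dt\le C,\qquad
\int_0^\tau\|S^\eps-b^\eps\|_2^2\,dt\le\eps\,\cC(\phi_0).
\end{equation}
By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
converges in $C([0,\tau];C^{3,\alpha})$ for all $\tau$ and $\alpha$. Any
limit $\phi$ satisfies (1), and $w^\eps\rightharpoonup w=\partial_t\phi$ in
$L^2H^2$.

The operator $S$ is affine in the fourth derivatives, with coefficients
depending on derivatives of order at most three. So for each $t$,
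$S^\eps(t)\to S(t):=S(\phi(t))$ weakly in $L^2$, and hence strongly in
$H^{-1}$. By bounded convergence and \eqref{unif}, $b^\eps\to S$ in
$L^2H^{-1}$. Moreover $|\nabla b^\eps|\le|\nabla w^\eps|$, so $b^\eps$ is
bounded in $L^2H^1$. By interpolation, $b^\eps$ and $S^\eps$ converge to
$S$ in $L^2(M\times[0,\tau])$.

Along a further subsequence, $w^\eps=f(b^\eps)$ thus converges almost
everywhere in $[-\infty,\infty]$. It is bounded in $L^2$, so the limit is
finite almost everywhere and equals $w$. Hence $S=\beta(w)$. Since $\mu$ is
continuous in $C^2$, this proves (2). By weak lower semicontinuity,
\begin{equation}\label{lsc}
\tfrac12\|S(t)\|_2^2\le\cC(\phi(t))\le\liminf_{\eps\to0}\cC(\phi^\eps(t))
\le\cC(\phi_0),
\end{equation}
and (3) follows from Chebyshev's inequality.

For (4) we use the blow-up method of [GG]. By \eqref{var}, for smooth
$\eta$ with compact support in time,
$$\iint\big(S\,\partial_t\eta-\langle\cD w,\cD\eta\rangle
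-S\langle\nabla w,\nabla\eta\rangle\big)\,\nu_\phi\,dt=0$$
when $\eps>0$. This identity passes to the limit. Let
$m=\omega_\phi^n/\omega^n$. The functions $m^{\pm1}$ are bounded in every
$W^{2,p}$, so they are multipliers of $H^2$, and
$\partial_tm=m\Delta w\in L^2$. Testing with smooth functions divided by
$m$, we find that $\partial_tS\in L^2H^{-2}$ and
\begin{equation}\label{weakeq}
\langle\partial_tS,m\eta\rangle=-\iint\big(\langle\cD w,\cD\eta\rangle
+S\dv(\eta\nabla w)\big)\,\nu_\phi\,dt
\end{equation}
for all $\eta\in L^2H^2$. The pairing on the left uses $\nu_0\,dt$.

We work in a fixed finite atlas. For $z=(x,t)$ let
$Q_r(z)=B_r(x)\times(t-r^4,t+r^4)$. Let $c(z,r)$ be the mean of $w$ on
$Q_r(z)$, and let $E(z,r)^2$ be the mean of $|w-c(z,r)|^2$. In the next two
lemmas, the cylinders lie over a fixed time interval on which $\phi$ is
controlled and $\omega_\phi$ is uniformly continuous. This interval may be
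unbounded.

\begin{lem}\label{cacc}
For $c\in\R$ and small $r$,
\begin{multline*}
\operatorname*{ess\,sup}_{|s-t|<(r/2)^4}\int_{B_{r/2}}|S(s)-\beta(c)|^2
+\iint_{Q_{r/2}}\big(|\nabla^2w|^2+r^{-2}|\nabla w|^2\big)\\
\le Cr^{-4}\iint_{Q_r}|w-c|^2 .
\end{multline*}
\end{lem}

\begin{proof}
Put $v=w-c$ and $e=\int_{\beta(c)}^{S}(f(s)-c)\,ds$. Then
\begin{equation}\label{e}
\tfrac12|S-\beta(c)|^2\le e\le v\,(S-\beta(c))\le\min\{v^2,C|v|\}.
\end{equation}
By convexity, $e(t+h)-e(t)\ge v(t)(S(t+h)-S(t))$. Let $\zeta\ge0$ be smooth
with compact support. As in [AL], we multiply by $m\zeta/h$, integrate, and
let $h\to0$ from both sides. This gives
$\langle\partial_tS,m\zeta v\rangle=-\iint e\,\partial_t(m\zeta)\,\nu_0\,dt$.
By \eqref{weakeq},
$$\iint\big(\langle\cD v,\cD(\zeta v)\rangle-e\,\partial_t\zeta\big)
=\iint\big(e\,\zeta\Delta v-S\dv(\zeta v\nabla v)\big).$$
Let $\xi$ be a standard cutoff function for $Q_{r/2}\subset Q_r$. Let
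$\zeta$ approximate the product of $\xi^4$ and the indicator function of
the times before $s$. Using \eqref{e} and the boundedness of $S$, we get
\begin{multline*}
\operatorname*{ess\,sup}_s\int\xi^4e+\iint\xi^4|\cD v|^2\\
\le C\iint_{Q_r}\big(\xi^4|v||\nabla^2v|+r^{-2}\xi^2|\nabla v|^2+r^{-4}v^2\big).
\end{multline*}
By Lemma \ref{linear}(1) applied to $\xi^2v$, we may replace $|\cD v|$ by
$|\nabla^2v|$ on the left. Integration by parts gives
$$r^{-2}\int\xi^2|\nabla v|^2\le\delta\int\xi^4|\nabla^2v|^2
+C_\delta\,r^{-4}\int_{B_r}v^2 .$$
For small $\delta$ the terms with derivatives on the right are absorbed,
and the lemma follows from \eqref{e}.
\end{proof}

\begin{lem}\label{decay}
For each $A>0$ there are $q\in(0,\frac14)$ and $r_0,E_0>0$ such that
$r\le r_0$, $|c(z,r)|\le A$ and $E(z,r)\le E_0$ imply
$E(z,qr)\le\frac12E(z,r)$.
\end{lem}

\begin{proof}
The number $q$ is chosen at the end. If no $r_0,E_0$ exist, there are
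counterexamples with $r_j\to0$, $E_j\to0$ and $c_j\to c$. Rescale
$Q_{r_j}(z_j)$ to $Q_1$, and put
$$v_j=\frac{w-c_j}{E_j},\qquad h_j=\frac{S-\beta(c_j)}{E_j}.$$
Along a subsequence, the rescaled metrics converge in $L^\infty W^{2,p}$
to a constant Hermitian metric, whose Laplacian we denote by $\Delta_0$.
We have $|h_j|\le|v_j|$ and $|\nabla h_j|\le|\nabla v_j|$. By
Lemma \ref{cacc}, on $Q_{1/2}$ the $v_j$ are bounded in $L^2H^2$, and the
$h_j$ in $L^\infty L^2\cap L^2H^1$. In the rescaled equation
\eqref{weakeq} the last term has a factor $r_j^2$. So $\partial_th_j$ is
bounded in $L^2H^{-2}$. By the Aubin--Lions lemma we may assume that $h_j$
converges in $L^2(Q_{1/2})$.

We claim that $h_j-\beta'(c_j)v_j\to0$ in $L^2(Q_{1/2})$. Fix
$\delta\in(0,1)$. Where $|w-c_j|\le\delta$, this function is at most
$C\delta|v_j|$ in absolute value. On the remaining set,
$|h_j|\ge a_\delta/E_j$ for some $a_\delta>0$. The time slices of that set
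therefore have measure $O(E_j^2)$. Since $v_j$ is bounded in $L^2H^1$, the
Sobolev and H\"older inequalities show that the integral of $v_j^2$ over
that set tends to zero. This proves the claim.

Thus $v_j\to v$ strongly in $L^2(Q_{1/2})$, and \eqref{weakeq} gives
$$\beta'(c)\,\partial_tv+\Delta_0^2v=0,\qquad\|v\|_{L^2(Q_{1/2})}\le C .$$
By the interior estimates for this equation, the oscillation of $v$ on
$Q_q$ is at most $C_Aq$, with $C_A$ independent of $q$. If $C_Aq<\frac12$,
this is a contradiction.
\end{proof}

Suppose now that $r\le r_0$, that $|c(z,r)|<A/2$, and that $E(z,r)$ is
sufficiently small. The same then holds at all centers near $z$. Since
$|c(z,qr)-c(z,r)|\le C_qE(z,r)$, Lemma \ref{decay} can be iterated at these
centers. By Campanato's theorem $w$ is H\"older continuous near $z$, and
\begin{equation}\label{point}
|w(z)|\le|c(z,r)|+CE(z,r).
\end{equation}
So $S=\beta(w)$ is H\"older continuous. By \eqref{system} and interpolation,
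the spatial derivatives of $\phi$ up to order four are H\"older continuous
in space and time near $z$. Difference quotients and the parabolic Schauder
estimates for $\partial_t\phi=f(S(\phi))$ now show that $\phi$ is smooth
near $z$. The resulting estimates depend only on $r$, $A$ and the bounds
used above.

These hypotheses hold, for some $A$ and $r$, at every $L^2$-Lebesgue point
of $w$ with respect to the cylinders $Q_r$. Almost every point is of this
kind. This proves (4), and with it Theorem \ref{parabolic}. \qed

\section{Proof of Theorem \ref{limit}}

We first take $\eps>0$ and obtain estimates which are uniform in $\eps$.
By convexity, $\Psi(S)\le\Psi(b)+f(S)(S-b)$. The functions $\Psi$ and
$\chi$ are Legendre transforms of each other, so $\Psi(b)=bw-\chi(w)$.
Therefore
\begin{equation}\label{fenchel}
\cC(\phi)\le\int Sw-\int\chi(w)+D .
\end{equation}
We integrate in time and use \eqref{dmu} and \eqref{dC}. This gives
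\begin{equation}\label{tC}
t\,\cC(\phi(t))\le\mu(\phi_0)-\mu(\phi(t))
-\int_0^t\!\!\int\chi(w)+\cC(\phi_0).
\end{equation}

\begin{proof}[Proof of (1) and (2)]
We may assume that $\cC(\psi)<\infty$. Join $\psi$ to $\phi_0$ by a fixed
path of duration one, and then follow the flow up to time $t$. Let
$\tau=t+1$, and let $v$ be as in (C) for the pair $\psi,\phi(t)$.
Lempert's principle of least action [Le, Theorem 8.1] says that weak
geodesics minimize the action of the invariant convex Lagrangian
$\int\chi(\cdot)\,\nu_\phi$ among piecewise smooth paths with the same
ends and duration. Hence
$$\tau\int\chi(v/\tau)\,\nu_\psi\le C_\psi+\int_0^t\!\!\int\chi(w).$$
By \eqref{convex} and Young's inequality,
$$\mu(\psi)-\mu(\phi(t))\le\tau\,\cC(\psi)+\tau\int\chi(v/\tau)\,\nu_\psi .$$
Inserting these two inequalities in \eqref{tC} proves (1). The case
$\eps=0$ follows from \eqref{lsc}.

Suppose that $d_1(\phi_0,\phi(t_j))$ is bounded for some $t_j\to\infty$.
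If $\eps=0$, we replace $\phi(t_j)$ by a uniformly close
$\phi^{\eps_j}(t_j)$. By \eqref{tC} and \eqref{length}, $\cC$ tends to zero
along this sequence. By (A) and (B) the sequence is controlled and bounded.
A subsequence converges weakly in $W^{4,p}$ to a solution of $S=0$, which is
smooth by \eqref{system}. This proves (2).
\end{proof}

\begin{prop}\label{exp}
Suppose that $\mu$ is proper. Then the potentials $\phi^\eps(t)$, for
$0<\eps\le1$ and $t\ge0$, form a controlled and bounded set. There are
$c,C,t_1>0$, independent of $\eps$, such that for $t\ge t_1$
\begin{equation}\label{expo}
\cC(\phi^\eps(t))+\int_t^\infty\|w\|_2^2\,ds\le Ce^{-ct},\qquad
\|w\|_2\le C(\|\cD w\|_2+\|S\|_2).
\end{equation}
\end{prop}

\begin{proof}
The form $d\mu$ is $\Gamma$-invariant, so $\mu(\phi_\sigma)-\mu(\phi)$ is a
character of $\Gamma$. It vanishes, because $\mu$ is bounded below. If $h$
is $T$-invariant and $\cD h=0$, the real and imaginary parts of
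$\nabla^{1,0}h$ generate subgroups of $\Gamma$. Differentiating $\mu$
along them gives $\int Sh=0$.

Since $\mu$ decreases, properness provides for each $t$ and $\eps$ an
element $\sigma\in\Gamma$ with $I(\phi_\sigma)\le C$. By (A) and (B) these
$\phi_\sigma$ are controlled. Lemma \ref{linear} then gives two
inequalities which are invariant under $\Gamma$, and so hold uniformly along
the flows:
\begin{equation}\label{poin}
\int Sw=\int S(w-h)\le C\|S\|_2\|\cD w\|_2,\qquad
\|w\|_2\le C(\|\cD w\|_2+\|w\|_1).
\end{equation}
As $\|S\|_2^2\le2\cC$ and $\chi\ge0$, \eqref{fenchel} and \eqref{dC} yield
$$\cC\le C\|\cD w\|_2^2+2D\le-C\,\frac{d\cC}{dt}.$$
So $\cC$ decays exponentially. By \eqref{dC}, so does
$\int_t^\infty\|\cD w\|_2^2\,ds$.

Next, $|w|\le(bw)^{1/2}+bw/K$ and $\int bw\le\|S\|_2\|w\|_2$. Hence
$$\|w\|_1\le\big(\|S\|_2\|w\|_2\big)^{1/2}+K^{-1}\|S\|_2\|w\|_2 .$$
Choose $t_1$ so that $\|S\|_2$ is small for $t\ge t_1$. Then \eqref{poin}
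gives the second inequality in \eqref{expo}, and the first follows. Together
with \eqref{length} on $[0,t_1]$, this bounds $\ell(\infty)$. So
$d_1(\phi_0,\phi^\eps(t))$ is bounded, and (A) and (B) complete the proof.
\end{proof}

\begin{proof}[Proof of (3)]
The control and the first inequality in \eqref{expo} pass to the limit
$\eps=0$. For every $\eps\in[0,1]$ they show that $\phi(t)$ converges
exponentially in $L^2$ to a solution of $S=0$. By interpolation, it suffices
to bound $\phi(t)$ in every $C^k$ for large $t$.

If $\eps>0$, then $\eps\|\cD w\|_2^2\le\|S\|_2\|w\|_2$. With \eqref{expo}
and Lemma \ref{linear}(1) this gives $\|w\|_{H^2}\le C_\eps\|S\|_2$ for
$t\ge t_1$. So Lemma \ref{boot} applies on $[0,\infty)$.

If $\eps=0$, then $\phi$ is controlled on $[0,\infty)$ and converges in
$C^3$, so $\omega_\phi$ is uniformly continuous. Apply Lemma \ref{decay} on
this interval with $A=1$. By \eqref{expo}, $c(z,r_0)$ and $E(z,r_0)$ tend
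to zero as $t\to\infty$, uniformly on $M$. The argument at the end of
Section 3 shows that $\phi$ is smooth for large $t$, with uniform bounds on
all derivatives. By \eqref{point}, $\sup_M|w|\to0$. Once $|w|<K$ we have
$\beta(w)=w$, that is, $\partial_t\phi=S(\phi)$.
\end{proof}

\section{Proof of Theorem \ref{weak}}

We need a bound for the potential which does not involve the lower
threshold. The next lemma is implicit in [CC]. We give a short proof, which
combines their auxiliary Monge--Amp\`ere equation with an argument of
B\l ocki [Bl].

\begin{lem}\label{osc}
If $R(\omega_\phi)\le A$ and $\Ent(\phi)\le A$, then
$\operatorname{osc}\phi\le B(A)$, where the function $B$ depends only on
$(M,\omega)$.
\end{lem}

\begin{proof}
Let $\sup\phi=0$, and let $F$ be as in \eqref{system}. Fix $\lambda\ge1$
with $\Ric(\omega)+(\lambda-1)\omega\ge0$. By [Ti1] there is $a\in(0,1)$
such that $\int e^{-4a\rho}\nu_0\le C$ for all K\"ahler potentials $\rho$
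with $\sup\rho=0$. Choose $Q$ with $anQ^{1/n}>A+\lambda n$. By the entropy
bound there is $F_0=F_0(A)$ such that $\nu_\phi\{F>F_0-1\}\le1/(2Q)$. Yau's
theorem [Ya] then gives a potential $\rho$ with $\sup\rho=0$ and
$\omega_\rho^n\ge Q\,\omega_\phi^n$ on $\{F\ge F_0\}$. On that set,
$$\Delta(F+a\rho-\lambda\phi)\ge-A-\lambda n+a\tr_{\omega_\phi}\omega_\rho>0 .$$
So the maximum of $F+a\rho-\lambda\phi$ is attained where $F<F_0$. It
follows that
$$F\le F_0-a\rho+\lambda(\phi-\inf\phi)\quad\text{on }M.$$
In particular $e^F\le Ce^{-a\rho}$ on $U=\{\phi<\inf\phi+1\}$.

Take a unit coordinate ball centered at a minimum point of $\phi$. Put
$u=\phi+\delta|z|^2$, where $\delta\in(0,1)$ is fixed and
$\delta\ddb|z|^2\le\omega$. Let $Z$ be the set where $u$ has a supporting
plane of slope less than $\delta/2$. Then $Z\subset U$, and on $Z$ we have
$\det D^2u\le C(\det u_{j\bar k})^2\le Ce^{2F}$. Alexandrov's estimate gives
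$$c\,\delta^{2n}\le\int_Z\det D^2u\,dx\le C\int_Ue^{-2a\rho}\nu_0
\le C\,\nu_0(U)^{1/2}.$$
Since $\int|\phi|\,\nu_0\le C$, this bounds $\inf\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Put $N(\Lambda)=\Lambda\,(1+B(\Lambda+|\overline R|))$ and
$\Lambda_j=\sup\beta_j$. Fix $\tau<\infty$ and $\psi\in\cH$, and let $\phi$
be the solution for $\beta_j$ and some $\eps>0$. Both thresholds tend to
infinity. So by \eqref{length} and (B), for large $j$ the quantities
$$|\mu(\phi)|,\quad\Ent(\phi),\quad|\sup\phi|,\quad\int_0^\tau\!\!\int bw$$
are bounded on $[0,\tau]$, independently of $j$ and $\eps$. By
Lemma \ref{osc}, $\operatorname{osc}\phi\le B(\Lambda_j+|\overline R|)$ for
large $j$.

Let $v$ be the initial velocity of the geodesic from $\phi(t)$ to $\psi$.
The first variation formula for the distance [Ch] and \eqref{convex} give
$$\frac12\frac d{dt}d_2(\phi,\psi)^2=-\int wv
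\le\mu(\psi)-\mu(\phi)+\int(S-b)v+\int(b-w)v .$$
The function $b-w$ vanishes where $-K_-^j\le w\le K_+^j$. Where $w>K_+^j$,
we have $0\le w-b\le bw/K_+^j$ and $-v\le\sup(\phi-\psi)\le C$. Where
$w<-K_-^j$, we have $|b-w|\le bw/K_-^j$ and
$|v|\le C+B(\Lambda_j+|\overline R|)$. By the choice of $N$,
$$\int(b-w)v\le\frac{C}{K_+^j}\int bw .$$
For fixed $j$, the time integral of $\int|S-b||v|$ tends to zero with
$\eps$, by \eqref{unif}. Integrating and letting $\eps\to0$, we obtain for
$0\le s<t\le\tau$
\begin{equation}\label{evi}
\tfrac12d_2(\phi_j(t),\psi)^2-\tfrac12d_2(\phi_j(s),\psi)^2
\le(t-s)\big(\mu(\psi)-\mu(\phi_j(t))\big)+o(1)
\end{equation}
as $j\to\infty$. In particular $d_2(\phi_j(t),\phi_0)$ is bounded.

By [BDL1], each point of finite $K$-energy in the $d_2$-completion
$\mathcal E^2$ of $\cH$ is a limit of smooth potentials whose $K$-energies
converge. So \eqref{evi} holds for every such $\psi$. The weak Calabi flow
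satisfies the evolution variational inequality ([BDL1], [Ba, Section 5.1]):
for $u\in\mathcal E^2$,
\begin{equation}\label{evi2}
\tfrac12d_2(\gamma(t),u)^2-\tfrac12d_2(\gamma(s),u)^2
\le(t-s)\big(\mu(u)-\mu(\gamma(t))\big).
\end{equation}
Divide $[0,\tau]$ into intervals $[s,t]$ of equal length $h$. On each of them
add \eqref{evi} with $\psi=\gamma(s)$ to \eqref{evi2} with $u=\phi_j(t)$. The
sum over the intervals telescopes, and we get
$$\limsup_{j\to\infty}\tfrac12d_2(\phi_j(\tau),\gamma(\tau))^2
\le h\,\big(\mu(\phi_0)-\mu(\gamma(\tau))\big).$$
Letting $h\to0$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{toric}}

Let $u$ be the symplectic potential of $\phi\in\cH$, and let $u_0$ be that
of $\phi_0$. We recall the following from [D1] and [ZZ1]. At corresponding
points $\partial_tu=-\partial_t\phi$. Up to a positive factor and an
additive constant, $\mu$ is the convex functional
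$$\cF(u)=-\int_P\log\det(u_{ij})\,dx+L(u).$$
For $h\in C^\infty(\overline P)$ one has
\begin{equation}\label{parts}
L(h)=\int_Pu^{ij}h_{ij}\,dx+\int_PS\,h\,dx .
\end{equation}

By \eqref{parts}, $L(h)\ge\int_PSh\,dx$ for every smooth convex $h$. This
inequality persists for $\eps=0$, since $S^\eps(t)$ converges weakly and the
moment maps converge uniformly. If $\|S\|_2\to0$, then $L(h)\ge0$. By uniform
approximation the same holds for piecewise linear convex functions.

Conversely, suppose that $L\ge0$ on rational piecewise linear convex
functions. Then $L\ge0$ on all continuous convex functions. Let $\eps>0$
and $\delta\in(0,1)$, and put $u_\delta=(1-\delta)u_0+\delta u(t)$. This is
again a symplectic potential. Since $D^2u_\delta\ge\delta D^2u$ and
$L(u)\ge0$, we have $\cF(u_\delta)\le\cF(u)+C_\delta$. By the convexity of
$\cF$ and \eqref{length},
$$\cF(u_\delta)\ge\cF(u_0)-\kappa\delta\int_P|u(t)-u_0|\,dx
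\ge\cF(u_0)-C\delta t .$$
Hence $\mu(\phi_0)-\mu(\phi(t))\le C\delta t+C_\delta$, and \eqref{tC} gives
$\cC(\phi(t))\le C\delta+C_\delta/t$. The constants do not depend on $\eps$,
so by \eqref{lsc} this holds for $\eps=0$ too. As $\delta$ is arbitrary,
$\|S\|_2\to0$. This proves (1).

The inequality in (2) implies that $\mu$ is proper, by a theorem of Zhou and
Zhu ([ZZ1]; see [ZZ2, Proposition 3.2]). The flow then converges by
Theorem \ref{limit}(3). Conversely, the existence of an extremal metric
implies this inequality. This was proved in [ZZ2] for surfaces with
$\overline R+\theta>0$, and in [CLS] in general. \qed

\end{document}
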